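\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\Op}{\mathsf{H}^\Lambda_\omega}
\newcommand{\frm}{\mathfrak{a}^\Lambda_\omega}
\newcommand{\cut}{\dR^2\setminus\Lambda}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[A length--area proof for $\delta'$-interactions]{A length--area proof of
absence of bound states for weak $\delta'$-interactions on non-closed curves
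in $\dR^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jex and Lotoreichik proved that the Schr\"odinger operator in $L^2(\dR^2)$ with
a $\delta'$-interaction on a monotone non-closed curve is non-negative if the
strength lies below an explicit positive function. They also obtained a
weak-coupling version for images of such curves under linear fractional
transformations. We derive both bounds from one application of the
Cauchy--Schwarz inequality on circles, with no auxiliary spectral problem. The
constant for monotone curves is unchanged, and the constant for circular arcs
improves by a factor of four.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Schr\"odinger operator formally written as
\[
  -\Delta-\omega\delta'(\cdot-\Lambda)\qquad\text{in } \dR^2 .
\]
The curve $\Lambda$ has two free ends if it is bounded and one free end
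otherwise, and the strength $\omega$ belongs to $L^\infty(\Lambda;\dR)$. The
expression stands for the self-adjoint operator $\Op$ in $L^2(\dR^2)$ generated
by the form
\begin{equation}\label{eq:form}
  \frm[u,v]:=(\nabla u,\nabla v)_{\dR^2}-(\omega[u],[v])_\Lambda,
  \qquad \dom\frm:=H^1(\cut),
\end{equation}
where $[u]$ is the difference of the traces of $u$ on the two sides of the
curve. Precise definitions are given in Sections~\ref{sec:prelim}
and~\ref{sec:op}.

On a loop, an attractive $\delta'$-interaction creates a bound state however
weak it is \cite[Thm.~4.4]{BEL14}. Jex and Lotoreichik \cite{JL16} discovered
that curves with free ends behave differently. Our purpose is to give a short
proof of their two main theorems.

We identify $\dR^2$ with $\dC$. Following \cite{JL16}, we call a curve
\emph{monotone} if it has the form
\begin{equation}\label{eq:monotone}
  \big\{x_0+r\ee^{\ii\varphi(r)}\colon r\in(0,R)\big\}
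\end{equation}
with $x_0\in\dC$, $R\in(0,+\infty]$ and a piecewise-$C^1$ function
$\varphi\colon(0,R)\to\dR$. A planar set is \emph{quasi-conical} if it contains
arbitrarily large discs. As in \cite{JL16}, the support $\Lambda$ is always an
arc of a Lipschitz boundary; see Hypothesis~\ref{hyp:curve}.

\begin{thmA}[{\cite{JL16}}]
Let $\Lambda$ be the monotone curve \eqref{eq:monotone}. Suppose that
$\omega\in L^\infty(\Lambda;\dR)$, regarded as a function of $r$, satisfies
\[
  \omega(r)\le\frac{1}{2\pi r\sqrt{1+(r\varphi'(r))^2}}
  \qquad\text{for a.e. } r\in(0,R).
\]
Then $\sigma(\Op)\subseteq[0,+\infty)$, with equality if $\cut$ is
quasi-conical.
\end{thmA}

The second theorem involves a \emph{linear fractional transformation} (LFT),
that is, a map $M(z)=\frac{az+b}{cz+d}$, $ad-bc\neq0$, of the Riemann sphere.

\begin{thmB}[{\cite{JL16}}]
Let $\Lambda$ be bounded and equal to the image of a monotone curve under an
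LFT. Then there is $\omega_*>0$ such that $\sigma(\Op)=[0,+\infty)$ for every
constant $\omega\le\omega_*$.
\end{thmB}

We also recover the explicit coupling bound that accompanies Theorem~B in
\cite{JL16}, and we do not need the condition $M^{-1}(\infty)\notin\Lambda$
imposed there.

The idea fits in one line. In the setting of Theorem~A, the circle $C_r$ of
radius $r$ about $x_0$ leads from one side of $\Lambda$ to the other without
meeting $\Lambda$ on the way. Hence the jump of $u$ at distance $r$ from $x_0$
satisfies
\begin{equation}\label{eq:idea}
  \frac{|[u]|^2}{2\pi r}
  \le\frac{1}{2\pi r}\Big(\int_{C_r}|\nabla u|\dd s\Big)^2
  \le\int_{C_r}|\nabla u|^2\dd s .
\end{equation}
Integration in $r$ gives $\frm\ge0$. For an LFT $M$, the same computation is
made on the images of the circles under $M$.

Slicing by concentric circles and the use of LFTs are both due to \cite{JL16}.
There, each circle carries a Schr\"odinger operator with a point
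$\delta'$-interaction. Its secular equation is derived and shown to yield no
negative eigenvalue, and the result is transferred to the quadratic form.
Theorem~B is then deduced by means of three change-of-variables lemmas and a
theorem on the essential spectrum for interactions on Lipschitz boundaries from
\cite{BEL14}. None of these steps is needed below. The device in
\eqref{eq:idea} is the classical length--area argument, familiar from the
Courant--Lebesgue lemma \cite{C50} and Wolff's lemma \cite[Ch.~2]{P92}. Our
contribution is the observation that it gives both explicit bounds at once.

For background on $\delta'$-interactions on hypersurfaces we refer to
\cite{BEL14,BLL13,MPS16}. The closest later work is by Dauge, Jex and
Lotoreichik \cite{DJL21}. They combined the $H^{1/2}$ trace theorem with a
Poincar\'e inequality to prove a Hardy inequality for the jump across a bounded
Lipschitz cut in $\dR^d$, $d\geq2$. This excludes weakly coupled bound states
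without any monotonicity assumption. Their constant is not explicit and their
unbounded cuts lie in dimensions $d\ge3$, so Theorem~A does not follow from it.
To our knowledge, the proof of Theorem~A in \cite{JL16} has so far been the
only one.

Section~\ref{sec:prelim} fixes the setting. In Section~\ref{sec:op} we define
the operator and recall the standard argument for its positive spectrum. The
main results are proved in Section~\ref{sec:main}, and Section~\ref{sec:rem}
contains two remarks. Appendix~\ref{app} covers the degenerate parametrizations
in Theorem~B for which the explicit bound may vanish. It plays no role in
Theorem~A.

\subsection*{Notations}
The open disc with centre $x$ and radius $R$ is $D_R(x)$, and
$D_\infty(x):=\dR^2$. We write $(\cdot,\cdot)_X$ and $\|\cdot\|_X$ for the
scalar product and the norm in $L^2(X)$, using arc length $\mathsf{d}s$ if $X$
is a curve. The smooth functions with compact support in an open set $\Omega$
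form the space $\cD(\Omega)$. Numbered statements of \cite{JL16} refer to its
arXiv version.

\section{Preliminaries}\label{sec:prelim}

We describe the form domain and the class of curves to be treated.

\subsection{Sobolev spaces}
The following assumption is in force throughout.

\begin{hyp}\label{hyp:curve}
The sets $\Omega_+$ and $\Omega_-:=\dR^2\setminus\ov{\Omega_+}$ are Lipschitz
domains in the sense of \cite[Ch.~VI]{St70} with common boundary $\Sigma$. The
curve $\Lambda$ is a relatively open subarc of $\Sigma$, either bounded with
two distinct endpoints or unbounded with one endpoint.
\end{hyp}

Let $F_\Lambda$ consist of the functions $u$ such that
\[
  u=U_\pm\ \text{ on }\Omega_\pm,\qquad\text{where}\quad
  U_\pm\in\cD(\dR^2)\quad\text{and}\quad U_+=U_-\ \text{ on }\Sigma\setminus\Lambda .
\]
On $\Sigma\setminus\Lambda$ we give $u$ the common value of $U_\pm$. The
gradient $\nabla u$ is taken off the null set $\Sigma$, and
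$[u]:=(U_+-U_-)|_\Sigma$. By definition, $H^1(\cut)$ is the closure of
$F_\Lambda$ in $H^1(\Omega_+)\oplus H^1(\Omega_-)$.

Each $u\in F_\Lambda$ is Lipschitz along paths that avoid $\Lambda$: with
$K:=\max_\pm\sup|\nabla U_\pm|$,
\begin{equation}\label{eq:lip}
  |u(x)-u(y)|\le K\ell
  \quad\text{if a path of length $\ell$ in $\cut$ joins $x$ to $y$.}
\end{equation}
This is clear if $x,y$ both lie in $\ov{\Omega_+}$ or both lie in
$\ov{\Omega_-}$. Otherwise, split the path at a point of
$\Sigma\setminus\Lambda$.

\subsection{Monotone curves and their images}
By piecewise-$C^1$ we mean continuous, and $C^1$ outside a discrete set. The
next hypothesis covers both theorems, Theorem~A being the case $M(z)=z$.

\begin{hyp}\label{hyp:M}
There are a monotone curve $\Gamma$ of the form \eqref{eq:monotone} and an LFT
$M$ such that $\Lambda=M(\Gamma)$.
\end{hyp}

In this situation $\Lambda$ is parametrized by
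$\lambda(r):=M(x_0+r\ee^{\ii\varphi(r)})$, $r\in(0,R)$, and
\begin{equation}\label{eq:ds}
  \mathsf{d}s=|\lambda'(r)|\dd r,\qquad
  |\lambda'(r)|=\big|M'(x_0+r\ee^{\ii\varphi(r)})\big|\sqrt{1+(r\varphi'(r))^2}.
\end{equation}
The curve $C_r:=M(\partial D_r(x_0))$ meets $\Lambda$ at the single point
$\lambda(r)$.

\section{The operator and its positive spectrum}\label{sec:op}

The operator is defined as in \cite{JL16}. By the trace inequality for
Lipschitz domains (see, e.g., \cite[Lem.~2.6]{BEL14}), for each $\varepsilon>0$
there is $C_\varepsilon$ such that
\[
  \|f\|_\Sigma^2\le\varepsilon\|\nabla f\|^2_{\Omega_\pm}
  +C_\varepsilon\|f\|^2_{\Omega_\pm},\qquad f\in H^1(\Omega_\pm).
\]
Hence the densely defined symmetric form \eqref{eq:form} is continuous on
$H^1(\cut)$, closed and semibounded. We let $\Op$ be the self-adjoint operator
that represents it \cite[Ch.~VI]{K95}. Since $F_\Lambda$ is dense in the form
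domain,
\begin{equation}\label{eq:core}
  \sigma(\Op)\subseteq[0,+\infty)
  \quad\text{if}\quad \frm[u,u]\ge0\ \text{ for all } u\in F_\Lambda .
\end{equation}

The opposite inclusion comes from the usual Weyl sequence; cf.\ \cite{G65} and
\cite[Sec.~3.2]{JL16}.

\begin{prop}\label{prop:weyl}
If $\cut$ is quasi-conical, then $\sigma(\Op)\supseteq[0,+\infty)$.
\end{prop}

\begin{proof}
Choose discs $D_n(x_n)\subset\cut$, a vector $k\in\dR^2$, and
$\chi\in\cD(D_1(0))$ with $\|\chi\|_{\dR^2}=1$. The functions
$u_n(x):=n^{-1}\chi((x-x_n)/n)\ee^{\ii k\cdot x}$ are normalized and have no
jump. Every $v\in F_\Lambda$ is Lipschitz on $D_n(x_n)$ by \eqref{eq:lip}, so
integration by parts gives $\frm[u_n,v]=(-\Delta u_n,v)_{\dR^2}$. By density
this holds for all $v\in\dom\frm$. Thus $u_n\in\dom\Op$, $\Op u_n=-\Delta u_n$,
and
\[
  \|(\Op-|k|^2)u_n\|_{\dR^2}
  \le \frac{2|k|}{n}\|\nabla\chi\|_{\dR^2}+\frac1{n^2}\|\Delta\chi\|_{\dR^2}
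  \longrightarrow0 .
\]
Hence $|k|^2\in\sigma(\Op)$.
\end{proof}

\section{Non-negativity of $\Op$}\label{sec:main}

We first justify the left inequality in \eqref{eq:idea}, and then deduce the
main results.

\subsection{An auxiliary lemma}
The lemma is the fundamental theorem of calculus on $C_r$.

\begin{lem}\label{lem:loop}
Assume Hypothesis~\ref{hyp:M} and let $u\in F_\Lambda$. Then
\[
  \big|[u](\lambda(r))\big|\le\int_{C_r}|\nabla u|\dd s
  \qquad\text{for a.e. } r\in(0,R).
\]
\end{lem}

\begin{proof}
At most one $C_r$ passes through $\infty$. Since $\Sigma$ has zero area,
Fubini's theorem shows that $C_r\cap\Sigma$ has zero length for a.e.\ $r$. Fix
such an $r$ with $\infty\notin C_r$. By \eqref{eq:lip}, $u$ is Lipschitz along
the arc $C_r\setminus\{\lambda(r)\}$, and its derivative along this arc is
bounded in modulus by $|\nabla u|$ almost everywhere. So the limits of $u$ at
the two ends of the arc differ by at most $\int_{C_r}|\nabla u|\dd s$.

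It remains to see that these limits are $U_+(\lambda(r))$ and
$U_-(\lambda(r))$, in some order. The map
$(\rho,\theta)\mapsto M(x_0+\rho\,\ee^{\ii(\varphi(\rho)+\theta)})$ sends a
small rectangle centred at $(r,0)$ homeomorphically onto a neighbourhood of
$\lambda(r)$. As $\Lambda$ is open in $\Sigma$, the curve $\Sigma$ corresponds
there to $\{\theta=0\}$. The images of the two halves $\{\pm\theta>0\}$ are
connected and miss $\Sigma$, while
$\lambda(r)\in\partial\Omega_+\cap\partial\Omega_-$. Hence one image lies in
$\Omega_+$ and the other in $\Omega_-$. The two ends of the arc correspond to
$\rho=r$, $\theta\to0\pm$, and the claim follows.
\end{proof}

\subsection{Proofs of the main results}
We prove one statement for curved or straight, bounded or unbounded supports
and for variable strengths.

\begin{thm}\label{thm:main}
Assume Hypothesis~\ref{hyp:M} and define $W$ a.e.\ on $\Lambda$ by
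\[
  W(\lambda(r)):=\frac1{2\pi r|\lambda'(r)|}.
\]
Then
\begin{equation}\label{eq:hardy}
  \int_\Lambda W\,|[u]|^2\dd s\le\int_{\dR^2}|\nabla u|^2\dd x,
  \qquad u\in F_\Lambda .
\end{equation}
If $\omega\in L^\infty(\Lambda;\dR)$ and $\omega\le W$ a.e., then
$\sigma(\Op)\subseteq[0,+\infty)$, with equality if $\cut$ is quasi-conical.
\end{thm}

\begin{proof}
Put $g(z):=|(\nabla u)(M(z))|\,|M'(z)|$. By Lemma~\ref{lem:loop} and the
Cauchy--Schwarz inequality, for a.e.\ $r\in(0,R)$,
\[
  \frac{|[u](\lambda(r))|^2}{2\pi r}
  \le\frac1{2\pi r}\Big(\int_{\partial D_r(x_0)}g\dd s\Big)^2
  \le\int_{\partial D_r(x_0)}g^2\dd s .
\]
Integrate over $r\in(0,R)$. Since $M$ is injective with Jacobian $|M'|^2$, we
obtain
\[
  \int_\Lambda W\,|[u]|^2\dd s
  =\int_0^R\frac{|[u](\lambda(r))|^2}{2\pi r}\dd r
  \le\int_{D_R(x_0)}g^2\dd x
  \le\int_{\dR^2}|\nabla u|^2\dd x .
\]
This is \eqref{eq:hardy}. If $\omega\le W$, it gives $\frm[u,u]\ge0$ on
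$F_\Lambda$. Now apply \eqref{eq:core} and Proposition~\ref{prop:weyl}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $M(z)=z$ in Theorem~\ref{thm:main} and use \eqref{eq:ds}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The complement of a bounded curve is quasi-conical. So Theorem~\ref{thm:main}
gives $\sigma(\Op)=[0,+\infty)$ for all constants
$\omega\le\essinf_\Lambda W$. By \eqref{eq:ds},
\begin{equation}\label{eq:const}
  \essinf_\Lambda W\ \ge\ \frac1{\sup_\Gamma|M'|}\,
  \inf_{r\in(0,R)}\frac1{2\pi r\sqrt{1+(r\varphi'(r))^2}},
\end{equation}
and the right-hand side is the explicit constant of \cite[Thm.~4.12]{JL16}. It
is positive if $R<+\infty$ and $r\varphi'(r)$ is bounded. Indeed,
$M(\ov\Gamma)=\ov\Lambda$ omits $\infty$, so $M'$ is bounded on the compact set
$\ov\Gamma$. In the remaining cases that constant is zero, and we take
$\omega_*$ from Proposition~\ref{prop:app}, again concluding by \eqref{eq:core}
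and Proposition~\ref{prop:weyl}.
\end{proof}

\subsection{Segments and circular arcs}
Theorem~\ref{thm:main} allows $\Gamma$ to be unbounded when $\Lambda$ is
bounded. This freedom improves the constants.

\begin{example}\label{ex:arc}
Let $\Lambda$ be a segment or a circular arc with endpoints $p\ne q$. The LFT
$N(z):=(z-p)/(z-q)$ maps $\Lambda$ onto a ray issuing from $0$. Take
$M:=N^{-1}$. At $x=\lambda(r)$ we have $r=|N(x)|$ and
$|\lambda'(r)|=1/|N'(x)|$, whence
\[
  W(x)=\frac{|N'(x)|}{2\pi|N(x)|}=\frac{|p-q|}{2\pi|x-p|\,|x-q|}.
\]
The minimum of $W$ is attained at the midpoint of $\Lambda$. Thus
$\sigma(\Op)=[0,+\infty)$ in the following two cases:
\begin{itemize}
\item[(i)] $\Lambda$ is a segment of length $L$, and
$\omega\le\frac{2}{\pi L}$;
\item[(ii)] $\Lambda$ is an arc of radius $\varrho$ and angle
$2\pi-2\varepsilon$, $\varepsilon\in(0,\pi)$, and
$\omega\le\frac{\tan(\varepsilon/2)}{2\pi\varrho}$.
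\end{itemize}
The corresponding bounds in \cite[Rem.~4.6, Ex.~4.13]{JL16} are
$\frac1{\pi L}$ and $\frac{\tan(\varepsilon/2)}{8\pi\varrho}$.
\end{example}

\section{Remarks}\label{sec:rem}

The second inequality in \eqref{eq:idea} loses nothing compared with the
spectral analysis of the loop in \cite[Sec.~2.4]{JL16}. The outcome of that
analysis is equivalent to
$|\psi(d)-\psi(0)|^2\le d\int_0^d|\psi'|^2\dd t$ for $\psi\in H^1(0,d)$, which
is again the Cauchy--Schwarz inequality.

We make no claim about the largest admissible constant strength
$\omega_{\rm cr}$. For a segment of length $L$, Example~\ref{ex:arc} together
with \cite[Prop.~4.7]{JL16} gives
$\frac2{\pi L}\le\omega_{\rm cr}\le\frac{\pi}{2L}$.

\appendix
\section{Degenerate parametrizations in Theorem B}\label{app}

The constant in \eqref{eq:const} can vanish. An example is the semicircle
$\varphi(r)=\arccos(r/2)$, $r\in(0,2)$, with $M(z)=z$, which counts as monotone
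in \cite{JL16}. The next proposition covers all such cases. For bounded
$\Sigma$ it is contained in \cite[Thm.~2.2]{DJL21}. The proof below is a local
variant of the argument given there.

We use the standard combination of the Poincar\'e and trace inequalities
\cite[Ch.~1]{N12}: if $G\subset\dR^2$ is a bounded connected Lipschitz domain
and $f\in H^1(G)$ has mean value $m$, then
$\|f-m\|_{\partial G}\le C_G\|\nabla f\|_G$.

\begin{prop}\label{prop:app}
If $\Lambda$ is bounded, then there is $\omega_*>0$ such that
$\omega_*\|[u]\|^2_\Lambda\le\|\nabla u\|^2_{\dR^2}$ for all $u\in F_\Lambda$.
\end{prop}

\begin{proof}
Every point of $\Sigma$ lies in an open rectangle $Q$ which $\Sigma$ cuts into
two connected Lipschitz domains $Q\cap\Omega_\pm$. Call $S:=Q\cap\Sigma$ a
\emph{patch}. Applying the above inequality in both domains, we find for each
$u\in F_\Lambda$ a number $c$ with
\[
  \|[u]-c\|_S\le C_S\|\nabla u\|_{\dR^2},
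\]
where $C_S$ does not depend on $u$.

Call a relatively open set $T\subset\Sigma$ \emph{good} if
$\|[u]\|_T\le C\|\nabla u\|_{\dR^2}$ for some $C$ and all $u\in F_\Lambda$. A
patch $S$ that meets a good set $T$ is good, because $S\cap T$ has positive
length $|S\cap T|$ and
\[
  |c|\,|S\cap T|^{1/2}\le\|[u]-c\|_S+\|[u]\|_T .
\]
The set $\Sigma\setminus\ov\Lambda$ is good, since $[u]$ vanishes on it. Cover
the compact arc $\ov\Lambda$ by finitely many patches, each meeting
$\ov\Lambda$. A patch containing an endpoint of $\Lambda$ meets
$\Sigma\setminus\ov\Lambda$ and is therefore good. As $\ov\Lambda$ is
connected, all the patches are good. Summing over them completes the proof.
\end{proof}

\end{document}
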